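\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{proABC}{Problem}
\renewcommand{\theproABC}{\Alph{proABC}}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fL}{\mathfrak L}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
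\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\title[Growth of Hecke algebras of flags]{Growth of Hecke Algebras of Flags \\ over Local Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fo$ be the ring of integers of a $p$-adic field, with residue
field of size $q$. We study the representation of
$\GL_n(\fo/\mathfrak p^\ell)$ on complete free flags. We prove that its
Hecke algebra, whose dimension is the number of Bruhat double cosets,
has dimension $q^{\ell(n^2/8+O(n))}$, and that the largest multiplicity
of an irreducible constituent is $q^{\ell(n^2/16+O(n))}$. The upper
bounds extend to the restriction to $\GL_n(\fo)$ of every irreducible
smooth representation of the $p$-adic group. The proof attaches a
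coisotropic subalgebra of the loop algebra to an extremal family of
pairs of flags, and uses its generic element to lower the level $\ell$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flags of vector spaces}
Let $k$ be a finite field and let $X(k)$ be the set of complete flags in
$k^n$. The group $\GL_n(k)$ has $n!$ orbits on pairs of flags, so the
Hecke algebra of its permutation representation on $X(k)$ has dimension
$n!$. The irreducible constituents correspond to partitions of $n$, and
their multiplicities count standard tableaux. None of these numbers
depends on $k$. Onn and Singla \cite{OS1} constructed Murphy's cellular
basis of this algebra from the geometry of flags. They then asked for
the decomposition of flag representations, and for the structure of
their Hecke algebras, when $k$ is replaced by a finite quotient of a
discrete valuation ring.

\subsection{Flags of $\fo$-modules}
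Let $\fo$ be a complete discrete valuation ring with uniformizer $\pi$
and a residue field of $q$ elements, and put $\fo_\ell=\fo/\pi^\ell$.
Let $X(\fo_\ell)$ be the set of complete flags of free submodules of
$\fo_\ell^n$. Let $\cF_\ell=\C(X(\fo_\ell))$ be the corresponding
representation of $G_\ell=\GL_n(\fo_\ell)$, and let
$\cH_\ell=\End_{G_\ell}(\cF_\ell)$. If $B_\ell$ is the subgroup of upper
triangular matrices, then
\[
\dim\cH_\ell=|B_\ell\backslash G_\ell/B_\ell|.
\]
We write $\mu_\ell$ for the largest multiplicity of an irreducible
representation in $\cF_\ell$.

Complete answers are known in small rank. For $n=2$ the representation
$\cF_\ell$ is multiplicity free \cite{Cas}. For $n=3$, Onn, Prasad and
Vaserstein \cite{OPV} parameterized the double cosets and estimated the
growth of their number. The decomposition in that case was begun by
Campbell and Nevins \cite{CN} and completed by Onn and Singla
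\cite{OS2}. For all $n$, Grassmannians of free submodules are treated in
\cite{BO}, and Grassmannians of more general submodules of $\fo_2^n$ in
\cite{OS1}. For complete flags and general $n$ one does not expect an
explicit list. Already for $\ell=2$, the double cosets of the matrices
congruent to $1$ modulo $\pi$ are the orbits of the triangular group on
the dual of its nilpotent radical. We therefore consider the
quantitative form of the questions in \cite{OS1}.

\begin{proABC}\label{pA}
How does the dimension of $\cH_\ell$ grow?
\end{proABC}

\begin{proABC}\label{pB}
How large are the multiplicities in $\cF_\ell$?
\end{proABC}

We determine the leading term of the exponent in both problems.

\begin{thm}\label{main}
Suppose that $\fo$ has characteristic zero. There is a constant
$C=C(n,\fo)$ such that for all $\ell\ge1$
\[
C^{-1}q^{\ell\left(\frac{n^2}{8}-n\right)}\ \le\ \mu_\ell^2\ \le\
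\dim\cH_\ell\ \le\ C\,q^{\ell\left(\frac{n^2}{8}+n\right)}.
\]
The lower bound holds in every characteristic.
\end{thm}

The set $X(\fo_\ell)$ has about $q^{\ell n(n-1)/2}$ elements. Thus, for
large $n$, the number of double cosets is roughly the fourth root of the
number of flags and the largest multiplicity is roughly the eighth root.
To this precision, a single matrix block accounts for the whole of
$\cH_\ell$. We deduce in Corollary~\ref{padic} that the upper bounds
hold in every irreducible smooth representation of the $p$-adic general
linear group. We do not determine the terms of the exponents that are
linear in $n$, nor do we decompose $\cF_\ell$.

The main work is the upper bound. Resolution of singularities reduces it
to a statement about a family of pairs of flags that has the largest
possible number of parameters per unit of level. The stabilizer of such
a pair degenerates to a coisotropic subalgebra of
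$\mathfrak{gl}_n(\C((\eps)))$. A generic element of this subalgebra
selects a new lattice, in which we lower the level. Per unit of level,
this loses at most
\[
n+\tfrac12\sum_{i\ne j}u_{ij}(1-u_{ij})
\]
parameters, where the $u_{ij}$ are the valuations of the differences of
the eigenvalues of the generic element. The constant $1/8$ is the
maximum of $u(1-u)/2$.

The passage from $p$-adic integrals to resolutions and arcs is standard
\cite{Ig,ELM}. Singularities were brought to bear on representation
growth by Aizenbud and Avni \cite{AA}; see also Budur \cite{Bu}. The
study of a subspace of the loop algebra through its generic element goes
back to Kazhdan and Lusztig \cite{KL}, and root valuations are studied
in \cite{GKM}. Isotropy conditions on stabilizers in a double of a Lie
algebra are familiar from Drinfeld's theory of Poisson homogeneous
spaces \cite{Dr}. The lower bound uses Clifford theory over a nilpotent
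orbit, as in Hill \cite{Hi}.

\section{Preliminaries}

Throughout, $\fg$ is the algebra of $n$-by-$n$ matrices and $X$ is the
variety of complete flags. For modules $M'\subset M$ we write $[M:M']$
for the length of $M/M'$.

\subsection{Hecke algebras and pairs of flags}
Let $R$ be a discrete valuation ring with uniformizer $\pi$, and let
$x=(x_1,x_2)\in X(R)^2$. Let $\fb_1,\fb_2\subset\fg(R)$ be the
stabilizers of the two flags, and put
\[
\kappa(x,\ell)=[\fg(R):\fb_1+\fb_2+\pi^\ell\fg(R)].
\]
Give $X(\fo)^2$ the measure in which each residue class modulo
$\pi^\ell$ has mass $q^{-\ell n(n-1)}$.

\begin{lem}\label{integral}
We have $\dim\cH_\ell\le4\int_{X(\fo)^2}q^{\kappa(x,\ell)}\,dx$.
\end{lem}

\begin{proof}
The reductions of $\fb_1$ and $\fb_2$ modulo $\pi^\ell$ meet in
$q^{\ell n+\kappa(x,\ell)}$ elements, and their intersection contains
the stabilizer of $x$ in $G_\ell$. Since $|G_\ell|\ge q^{\ell n^2}/4$,
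the orbit of $x$ has at least $q^{\ell n(n-1)-\kappa(x,\ell)}/4$ points.
The dimension of $\cH_\ell$ is the sum, over all pairs, of the
reciprocal of the size of the orbit.
\end{proof}

\subsection{Degrees of subspaces}
Let $W$ be a finite-dimensional vector space with a fixed basis. A real
function $f$ on the basis defines a decreasing filtration, in which
$W_{\ge s}$ is spanned by the basis vectors $b$ with $f(b)\ge s$. For a
subspace or subquotient $U$, with the induced filtration, put
\[
\deg_fU=\sum_s s\dim\gr_sU.
\]

\begin{lem}\label{degree}
Let $U'\subset U\subset W$ be subspaces.
\begin{enumerate}
\item[(a)] $\deg_fU$ is a concave function of $f$.
\item[(b)] $\deg_fU-\deg_fU'$ is a non-decreasing function of $f$.
\item[(c)] If $f^*(b^*)=-f(b)$ on the dual basis, then
$\deg_{f^*}U^\perp=\deg_fU-\deg_fW$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\deg_fU=\min_I\sum_{b\in I}f(b)$, where $I$ runs over the
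non-zero Pl\"ucker coordinates of $U$. This gives (a). It also gives
(c), because the non-zero coordinates of $U^\perp$ are the complements
of those of $U$. The difference in (b) is $\deg_f(U/U')$, and increasing
$f$ enlarges every step of the filtration on $U/U'$.
\end{proof}

\subsection{Regular elements of the loop algebra}\label{loop}
Let $\fL=\fg(\C((\eps)))$ and $\fg[[\eps]]=\fg(\C[[\eps]])$. Let
$\langle A,A'\rangle$ be the coefficient of $\eps^1$ in $\tr(AA')$. A
vector $a\in\Q^n$ defines a decreasing filtration on $\fL$ by
\[
\deg(\eps^kE_{ij})=k+a_i-a_j.
\]
It satisfies $(\fL_{\ge s})^\perp=\fL_{>1-s}$, and the same formula
extends it to matrices over $\C((\eps^{1/m}))$.

Let $Y\in\fg[[\eps]]$ have distinct eigenvalues $y_1,\dots,y_n$. They
lie in $\C[[\eps^{1/m}]]$ for some $m$. Let $p_1,\dots,p_n$ be the
eigenprojections.

\begin{defn}
The element $Y$ is \emph{adapted} to $a$ if every $p_i$ has degree at
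least $0$.
\end{defn}

\begin{lem}\label{adapted}
There exist $\gamma\in\GL_n(\C[[\eps]])$ and $a\in\Q^n$ such that
$\gamma^{-1}Y\gamma$ is adapted to $a$.
\end{lem}

\begin{proof}
The algebra $\C((\eps))[Y]$ is a product of fields $\C((\varpi_b))$ with
$\varpi_b^{m_b}=\eps$, and $\C((\eps))^n$ is a free module of rank one
over it. The minimum of the valuations on the factors defines an
additive norm $v$ on $\C((\eps))^n$. Any two norms are split by a common
basis \cite{GI}. Hence $\C[[\eps]]^n$ has a basis $(e_i)$ such that
$v(\sum c_ie_i)=\min(\ord c_i+a_i)$ for some $a\in\Q^n$. Let $\gamma$ be
the matrix of this basis.

In the new basis, the degree of an endomorphism is the least amount by
which it raises $v$. Thus $\varpi_b^k$, extended by zero to the other
factors, has degree $k/m_b$. The eigenprojections are
\[
\frac1{m_b}\sum_{k=0}^{m_b-1}(\zeta\eps^{1/m_b})^{-k}\varpi_b^k,
\qquad\zeta^{m_b}=1,
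\]
so they have degree at least $0$.
\end{proof}

Suppose that $Y$ is adapted to $a$. Over $\C((\eps^{1/m}))$ the maps
$A\mapsto p_iAp_j$ preserve the filtration, so the filtration splits
along their images, which are lines. Taking Galois invariants gives a
decomposition of filtered spaces
\[
\fL=\bigoplus_\alpha\fL_\alpha,
\]
indexed by the Galois orbits $\alpha$ of pairs $(i,j)$. The summand
$\fL_\alpha$ is a line over $\C((\eps^{1/|\alpha|}))$. Its degrees
therefore form a coset of $|\alpha|^{-1}\Z$, each occurring once. If
$\bar\alpha$ is the orbit of $(j,i)$, then $\fL_\alpha$ is orthogonal to
all the summands except $\fL_{\bar\alpha}$.

The summands with $i=j$ add up to the centralizer $\ft$ of $Y$. We write
$A_\ft$ for the $\ft$-component of $A\in\fL$. Define an invertible
operator on $\fL$ by
\begin{equation}\label{theta}
\Theta(A)=[Y,A]+\eps A_\ft.
\end{equation}
It preserves $\fL_\alpha$ and raises degrees there by exactly
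\[
u_\alpha=
\begin{cases}
\ord(y_i-y_j)&\text{if }i\ne j,\\
1&\text{if }i=j.
\end{cases}
\]
Note that $u_\alpha=u_{\bar\alpha}\ge0$ and
$u_\alpha\in|\alpha|^{-1}\Z$.

\section{Coisotropic subspaces of the loop algebra}

We keep the notation of \S\ref{loop}, with $Y$ adapted to $a$. Let
$\Lambda$ be a $\C$-subspace with
\begin{equation}\label{coisotropic}
\eps^2\fg[[\eps]]\subset\Lambda^\perp\subset\Lambda\subset\fg[[\eps]].
\end{equation}
Put
\begin{equation}\label{delta}
\delta(s)=\dim\gr_s(\Theta^{-1}\Lambda)-\dim\gr_s\Lambda.
\end{equation}
This is zero for all but finitely many $s$.

\begin{prop}\label{key}
We have
\[
\sum_s s\,\delta(s)\ \le\
\frac12\sum_\alpha|\alpha|\,u_\alpha(1-u_\alpha)\ \le\ \frac{n(n-1)}8.
\]
\end{prop}

\begin{proof}
The second inequality holds because the orbits with $i=j$ contribute
zero and $u(1-u)\le1/4$.

For the first, choose for each $\alpha$ a large number $R_\alpha$ midway
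between two consecutive degrees of $\fL_\alpha$. Put
$U=\bigoplus_\alpha(\fL_\alpha)_{>R_\alpha}$. Then
$U\subset\Lambda^\perp\subset\Lambda\subset U^\perp$. The space
$W=U^\perp/U$ carries a non-degenerate form, and it is the sum of
subspaces $W_\alpha$ with
\[
\dim W_\alpha=|\alpha|(R_\alpha+R_{\bar\alpha}-1).
\]
For real $z$, let $f_z$ be the filtration on $W$ obtained by lowering
the degrees in $W_\alpha$ by $zu_\alpha$. One basis splits all these
filtrations. Put
\[
\phi(z)=\deg_{f_z}(\Lambda/U),\qquad
\psi(z)=\deg_{f_z}(\Lambda^\perp/U),\qquad
\Sigma=\sum_\alpha u_\alpha\dim W_\alpha.
\]

The form identifies $W$ with its dual, and $f_z^*$ with $f_{-z}-1$.
Since $\deg_{f_z}W=\deg_{f_0}W-z\Sigma$, Lemma~\ref{degree}(c) shows
that $\psi(-z)-\phi(z)-z\Sigma$ does not depend on $z$. By
Lemma~\ref{degree}(b) and $u_\alpha\ge0$, the function $\phi-\psi$ is
non-increasing. By Lemma~\ref{degree}(a), $\psi$ is concave. Therefore
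\[
\phi(1)-\phi(0)\le\psi(1)-\psi(0)\le\psi(0)-\psi(-1)
=\phi(0)-\phi(1)-\Sigma,
\]
that is, $\phi(1)-\phi(0)\le-\Sigma/2$.

The degrees of $\Theta^{-1}\Lambda$ are the degrees of $\Lambda$ for the
filtration lowered by $u_\alpha$ on $\fL_\alpha$. They consist of the
$f_1$-degrees of $\Lambda/U$ together with the lowered degrees of $U$.
Lowering the degrees of $(\fL_\alpha)_{>R_\alpha}$ adds to them the
$|\alpha|u_\alpha$ degrees between $R_\alpha-u_\alpha$ and $R_\alpha$,
whose mean is $R_\alpha-u_\alpha/2$. Hence
\begin{align*}
\sum_s s\,\delta(s)
&=\phi(1)-\phi(0)
 +\sum_\alpha|\alpha|u_\alpha\Bigl(R_\alpha-\frac{u_\alpha}2\Bigr)\\
&\le\sum_\alpha|\alpha|u_\alpha
 \Bigl(R_\alpha-\frac{u_\alpha}2-\frac{R_\alpha+R_{\bar\alpha}-1}2\Bigr).
\end{align*}
The terms involving the $R_\alpha$ cancel between $\alpha$ and
$\bar\alpha$, and the result follows.
\end{proof}

\section{The dimension of the Hecke algebra}

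In this section $\fo$ has characteristic zero. We put $\cO=\C[[t]]$ and
$\K=\C((t))$.

\subsection{The number of parameters}
Let $x=(x_1,x_2)\in X(\cO)^2=X(\K)^2$ and let $\ell\ge1$. Let
$\Gamma\subset\fg(\K)^2$ be the direct sum of the stabilizers of $x_1$
and $x_2$. The tangent space at $x$ is $V=\fg(\K)^2/\Gamma$. Let
$V(\cO)$ be the image of $\fg(\cO)^2$ in it. Embed $\fg(\cO)$
diagonally in $\fg(\K)^2$, put $\eps=(0,t^\ell)$, and let
\[
\fA=\fg(\cO)\oplus\eps\,\fg(\cO).
\]
This is the algebra of pairs of integral matrices that are congruent
modulo $t^\ell$. Let $M$ be its image in $V$. Then
$[V(\cO):M]=\kappa(x,\ell)$.

Every derivation $\partial$ of the field $\C$ acts on $\K$
coefficientwise. It kills $t$ and does not lower orders. Write $x=gx^0$,
where $g\in\GL_n(\K)^2$ and $x^0$ is the pair of standard flags. The
class $\partial x\in V$ of $(\partial g)g^{-1}$ does not depend on $g$,
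and it lies in $V(\cO)$.

\begin{defn}
Let $T^0$ be the $\cO$-span of all the vectors $\partial x$, and let
$T=T^0+M$. The \emph{number of parameters} of $x$ at level $\ell$ is
\[
N(x,\ell)=[T:M].
\]
\end{defn}

A given $x$ is defined over a countable subfield of $\C$. We shall use
freely that a derivation of such a subfield into $\C$ extends to $\C$,
with arbitrarily prescribed values on algebraically independent
elements.

\begin{lem}\label{basic}
\mbox{}
\begin{enumerate}
\item[(a)] If $g\in\fA^\times$, then $N(gx,\ell)=N(x,\ell)$.
\item[(b)] Replacing $t$ by $t^\nu$ and $\ell$ by $\nu\ell$ multiplies
$N$ by $\nu$.
\item[(c)] If $Z\in\Gamma\cap\fA$, then the operator $\ad Z$ on $V$ maps
$T$ into $M$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), the vector $\partial(gx)$ is the translate by $g$ of
$\partial x+g^{-1}\partial g$, and $g^{-1}\partial g\in\fA$. Part (b) is
clear. For (c), write $Z=gbg^{-1}$, where $x=gx^0$ and $b$ is a pair of
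triangular matrices. Then
$[(\partial g)g^{-1},Z]\equiv\partial Z\pmod\Gamma$, and
$\partial Z\in\fA$. Also $[\fA,Z]\subset\fA$.
\end{proof}

\begin{prop}\label{resolution}
The ratio $N(x,\ell)/\ell$ attains a maximum $c$, which depends only on
$n$. For every $s>c$ we have $\dim\cH_\ell=O(q^{s\ell})$.
\end{prop}

\begin{proof}
Let $S=X^2\times\mathbb A^1$, with coordinate $\tau$ on the last factor.
Map $\fg\oplus\fg$ to the tangent bundle of $X^2$ by the infinitesimal
action of $(A,A+\tau A')$, and let $I$ be the zeroth Fitting ideal of
the cokernel. It is trivial where $\tau\ne0$. Its order at a point
$(x,\tau)$ with $\ord\tau=\ell$ is $\kappa(x,\ell)$.

Choose a log resolution $\tilde S\to S$ of $\tau I$ over $\Q$ which is
an isomorphism where $\tau\ne0$. Let $D_i$ be the components of the
inverse image of $\{\tau=0\}$. Let $l_i$, $k_i$ and $b_i-1$ be the
orders along $D_i$ of $\tau$, of $I$ and of the Jacobian. Define
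\[
c=\max_i\frac{k_i+l_i-b_i}{l_i}.
\]
In local coordinates on $\tilde S$, the measure
$|I|^{-1}|\tau|^{s-1}dx\,d\tau$ on $S(\fo)$ becomes a bounded multiple
of $\prod_i|z_i|^{b_i-k_i+(s-1)l_i-1}dz$. It is therefore finite for
$s>c$. The subset $\ord\tau=\ell$ has mass
$(1-q^{-1})q^{-s\ell}\int q^{\kappa(x,\ell)}dx$, so
Lemma~\ref{integral} gives the estimate for $\dim\cH_\ell$.

We show next that $N(x,\ell)\le c\ell$. Choose $g_0,g_1\in\fg(\C)$ and
$v\in\C$ whose entries are algebraically independent over a field of
definition of $x$. Put $g=g_0+\eps g_1$, and consider the arc
$\sigma=(gx,vt^\ell)\in S(\cO)$. The vectors $\partial\sigma$ span the
translate of $T\oplus t^\ell\cO$. This has colength
$\kappa(x,\ell)-N(x,\ell)+\ell$ in the integral tangent lattice.

Lift $\sigma$ to $\tilde S$. Near its centre choose \'etale coordinates
over $\Q$ that include equations $z_i$ of the divisors $D_i$ through the
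centre. Since $\ord\partial z_i\ge\ord z_i$, the chain rule shows that
the colength is at least $\sum b_i\ord z_i$. Hence
\[
N(x,\ell)\le\sum_i(k_i+l_i-b_i)\ord z_i\le c\sum_il_i\ord z_i=c\ell.
\]

Finally, let $D_i$ attain the maximum. Take a complex point of $D_i$
that is generic over $\Q$, and \'etale coordinates $z_1,z_2,\dots$ near
it with $D_i=\{z_1=0\}$. Consider the arc through this point on which
$z_1=vt$ and the other coordinates are constant, with $v$ algebraically
independent of those constants. Let $\sigma=(x,\tau)$ be its image in
$S$. Then $\ord\tau=l_i$ and $\kappa(x,l_i)=k_i$. The vectors
$\partial\sigma$ span a lattice of colength $b_i$, which is contained in
$T\oplus t^{l_i}\cO$. Thus $k_i-N(x,l_i)+l_i\le b_i$, that is,
$N(x,l_i)\ge c\,l_i$.
\end{proof}

\subsection{A generic element of the stabilizer}\label{generic}
Fix $(x,\ell)$ with $N(x,\ell)=c\ell$. Since $\eps^2=t^\ell\eps$ in
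$\fA$, we have
\[
\fA/t\fA=\fg[[\eps]]/\eps^2\fg[[\eps]].
\]
The subalgebra $\Gamma\cap\fA$ is a direct summand of $\fA$ as an
$\cO$-module. Let $\Lambda\subset\fg[[\eps]]$ be the inverse image of
its reduction modulo $t$. This is a subalgebra, and
\[
M/tM=Q,\qquad\text{where }Q=\fg[[\eps]]/\Lambda.
\]

The form $t^{-\ell}(\tr A_2A_2'-\tr A_1A_1')$ on $\fg(\K)^2$ is perfect
on $\fA$, and it reduces modulo $t$ to $\langle\ ,\ \rangle$. The
orthogonal of $\Gamma$ is the sum of the two nilpotent radicals, which
is contained in $\Gamma$. Hence $\Lambda$ satisfies \eqref{coisotropic}.

Let $k_0\subset\C$ be a countable field of definition of $x$. Choose a
topological basis $(A_j)$ of $\Lambda$ defined over $k_0$, and put
$Y=\sum s_jA_j$ with the $s_j\in\C$ algebraically independent over
$k_0$. Since $\Lambda$ contains $\eps^2\diag(1,\dots,n)$, the
discriminant of $Y$ is non-zero. As $\partial$ runs over the derivations
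of $\C$ that kill $k_0$, the element $\partial Y$ runs over all of
$\Lambda$.

Choose $\gamma=\gamma_0+\eps\gamma_1+\cdots$ and $a$ as in
Lemma~\ref{adapted}, and put
$\hat\gamma=\gamma_0+\eps\gamma_1\in\fA^\times$. We now replace $x$ by
$\hat\gamma^{-1}x$, and $\Lambda$ and $Y$ by $\gamma^{-1}\Lambda\gamma$
and $\gamma^{-1}Y\gamma$. By Lemma~\ref{basic}(a) we still have
$N(x,\ell)=c\ell$, and now $Y$ is adapted to $a$. Define $\Theta$ and
$\delta$ by \eqref{theta} and \eqref{delta}. Let
\[
\cG=\{\gamma^{-1}\partial\gamma\mid\partial k_0=0\}\subset\fg[[\eps]].
\]

\begin{lem}\label{variation}
\mbox{}
\begin{enumerate}
\item[(a)] The image of $T^0\cap M$ in $Q$ contains the image of $\cG$.
\item[(b)] If $A\in\Lambda$, then $A_\ft\in\ft_{\ge0}$ and
$\Theta^{-1}A\in\cG+\fL_{\ge0}+\ft$.
\item[(c)] $\ft_{>1}\subset\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\partial$ kill $k_0$ and put $g=\gamma^{-1}\partial\gamma$. For the
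new pair of flags, $\partial x$ is the class of
$-\hat\gamma^{-1}\partial\hat\gamma\in\fA$, whose reduction is $-g$.
This proves (a).

Given $A\in\Lambda$, we can choose $\partial$ so that the new $Y$
satisfies $\partial Y=A+[Y,g]$. Put $\xi=\sum_i(\partial p_i)p_i$. It is
Galois invariant, and it lies in $\fL_{\ge0}$ because $\partial$
preserves the filtration. Differentiating $p_ip_j=\delta_{ij}p_i$ gives
$\partial p_i=[\xi,p_i]$. Differentiating $Y=\sum y_ip_i$ then gives
\[
A=\sum_i(\partial y_i)p_i-[Y,g+\xi].
\]
The first term is $A_\ft$, and it has degree at least $0$ because the
$y_i$ are integral. The second term shows that
$\Theta^{-1}A\equiv-g-\xi$ modulo $\ft$. This proves (b).

By (b), $\ft_{>1}$ is orthogonal to $\Lambda$, hence to $\Lambda^\perp$.
This proves (c).
\end{proof}

\subsection{Lowering the level}

\begin{thm}\label{bound}
The constant of Proposition~\ref{resolution} satisfies
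$c\le n(n+7)/8$.
\end{thm}

\begin{proof}
We keep the notation of \S\ref{generic}. Choose a positive integer $r$
with $ra\in\Z^n$, so that all degrees in $\fL$ lie in $r^{-1}\Z$. Choose
an integer $k\ge r$ that bounds $r|\deg(\eps^hE_{ij})|$ for $h=0,1$.
Replace $t$ by $t^\nu$ and $\ell$ by $\nu\ell$, where $\nu>2k$. By
Lemma~\ref{basic}(b) we still have $N(x,\ell)=c\ell$. Everything that
was computed modulo $t$ in \S\ref{generic} now holds modulo $t^\nu$,
after extension of scalars to $\cO/t^\nu$. In particular
\begin{equation}\label{constant}
t^{-k}M/t^kM=\bigoplus_{-k\le j<k}t^jQ.
\end{equation}

Put
\[
d=\diag(t^{-ra_1},\dots,t^{-ra_n}),\qquad x'=d^{-1}x,\qquad
\ell'=\ell-r.
\]
Use $d$ to identify the tangent space at $x'$ with $V$. Every $\partial$
kills $d$, so the module $T^0$ is the same for $x'$ as for $x$. The
lattice $M'$ attached to $(x',\ell')$ is the image in $V$ of the
$\cO$-span of the elements
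\[
t^{-r\deg(\eps^hE_{ij})}\,\eps^hE_{ij}\qquad(h=0,1).
\]
Hence $t^kM\subset M'\subset t^{-k}M$. Let $Q_{\ge s}$ denote the image
of $\fg[[\eps]]\cap\fL_{\ge s}$ in $Q$. In terms of \eqref{constant},
\begin{equation}\label{newlattice}
M'/t^kM=\bigoplus_{-k\le j<k}t^jQ_{\ge-j/r}.
\end{equation}

Let $T'=T^0+M'$, so that $T+M'=T'+M$. We have
\begin{align*}
[T+M':M']&=N(x,\ell)-[T\cap(M+M'):M]+[M:M\cap M'],\\
[T'+M:T']&\le[M:(M\cap M')+(M\cap T^0)].
\end{align*}
Subtracting gives
\begin{equation}\label{balance}
N(x',\ell')\ge N(x,\ell)-L_++L_-,
\end{equation}
where
\[
L_+=[T\cap(M+M'):M],\qquad
L_-=[(M\cap M')+(M\cap T^0):M\cap M'].
\]

We first bound $L_+$. By \eqref{newlattice},
$(M+M')/M=\bigoplus_{j\ge1}t^{-j}Q_{\ge j/r}$. Lift $Y$ modulo $\eps^2$
to an element $Z\in\Gamma\cap\fA$ with coefficients in $\C[[t^\nu]]$.
Then $\ad Z$ acts on $t^{-k}M/M$ by $\ad Y$ on each copy of $Q$, and by
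Lemma~\ref{basic}(c) it kills $T/M$. Thus
\[
L_+\le\sum_{j\ge1}\dim\bigl(Q_{\ge j/r}\cap\ker\ad Y\bigr).
\]
Let $s>0$, and let $\xi\in\fL_{\ge s}$ satisfy $[Y,\xi]\in\Lambda$. Then
$\eps\xi_\ft\in\ft_{>1}$, so $\Theta\xi\in\Lambda$ by
Lemma~\ref{variation}(c). This applies in particular to every
$\xi\in\Lambda_{\ge s}$. It follows that $Q_{\ge s}\cap\ker\ad Y$ embeds
in $(\Theta^{-1}\Lambda)_{\ge s}/\Lambda_{\ge s}$, which has dimension
$\sum_{s'\ge s}\delta(s')$. Summing over $j$ gives
\begin{equation}\label{plus}
L_+\le r\sum_{s>0}s\,\delta(s).
\end{equation}

We now bound $L_-$. For a subspace $U\subset\fL$, write $\rho_s(U)$ for
the dimension of its image in $\fL/\fL_{\ge s}$. By \eqref{newlattice}
and Lemma~\ref{variation}(a),
\[
L_-\ge\sum_{j\ge0}
\bigl(\rho_{-j/r}(\cG+\Lambda)-\rho_{-j/r}(\Lambda)\bigr).
\]
Let $s\le0$. By Lemma~\ref{variation}(b), the $\ft$-components of
$\Theta^{-1}\Lambda$ lie in $\ft_{\ge-1}$, and modulo $\ft+\fL_{\ge s}$
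this space is contained in $\cG$. Hence
\[
\rho_s(\Theta^{-1}\Lambda)\le\rho_s(\cG)+\rho_s(\ft_{\ge-1}).
\]
The last term is at most $\dim\ft_{\ge-1}/\ft_{\ge0}=n$, and it vanishes
for $s\le-1$. Moreover
$\rho_s(\Theta^{-1}\Lambda)-\rho_s(\Lambda)=\sum_{s'<s}\delta(s')$.
Summing over $j$ gives
\begin{equation}\label{minus}
L_-\ge-r\sum_{s<0}s\,\delta(s)-rn.
\end{equation}

By \eqref{balance}, \eqref{plus}, \eqref{minus} and
Proposition~\ref{key},
\[
N(x',\ell')\ge c\ell-r\Bigl(n+\sum_ss\,\delta(s)\Bigr)
\ge c\ell-r\,\frac{n(n+7)}8.
\]
On the other hand $N(x',\ell')\le c(\ell-r)$, since $c$ is the maximal
ratio. The theorem follows.
\end{proof}

Since $n(n+7)/8<n^2/8+n$, Proposition~\ref{resolution} and
Theorem~\ref{bound} prove the upper bound in Theorem~\ref{main}.

\begin{remark}
The characteristic of $\fo$ was used only to pull an integral back to a
resolution defined over $\Q$. That resolution has good reduction at all
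but finitely many primes. The upper bound therefore holds also for
$\fo=\mathbb F_q[[\pi]]$ when the characteristic is sufficiently large
in terms of $n$. We have no proof for the remaining positive
characteristics.
\end{remark}

\section{Multiplicities}

\subsection{Constituents of large multiplicity}
Here $\fo$ has any characteristic. For each $j\ge1$ fix a character
$\psi_j$ of $\fo_j$ which is non-trivial on $\pi^{j-1}\fo_j$. If
$2j\le k$, the subgroup $1+\pi^{k-j}M_m(\fo_k)$ of $\GL_m(\fo_k)$ is
abelian. Its characters are
\[
1+\pi^{k-j}z\longmapsto\psi_j(\tr yz),\qquad y\in M_m(\fo_j).
\]

\begin{lem}\label{torus}
Let $m\ge3$ and let $D$ be the diagonal subgroup of $\GL_m(\fo_k)$.
There is an irreducible representation $\tau$ of $\GL_m(\fo_k)$ with
\[
\dim\tau^D\ge C^{-1}q^{k\binom{m-1}2},
\]
where $C$ does not depend on $k$.
\end{lem}

\begin{proof}
We may assume that $k\ge2$. Put $j=\lfloor k/2\rfloor$. Fix distinct
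elements $\theta_1,\dots,\theta_m\in\fo$ with sum zero, independently of
$k$. Choose a character $\chi$ of $D$ that is trivial on the scalars and
is given by $\theta=\diag(\theta_i)$ on the elements congruent to $1$
modulo $\pi^{k-j}$. Let $J=\Ind_B^{\GL_m(\fo_k)}\chi$, where $B$ is the
upper triangular subgroup.

Consider the lower unitriangular matrices $u$ all of whose subdiagonal
entries are $1$. There are $q^{k\binom{m-1}2}$ of them. The flags $uB$
lie in distinct $D$-orbits, and their stabilizers in $D$ consist of the
scalars. Each of these orbits supports a $D$-fixed vector of $J$, so
$\dim J^D\ge q^{k\binom{m-1}2}$.

It suffices to bound the length of $J$ independently of $k$. Every
irreducible constituent contains a $\chi$-eigenvector for $B$. It
therefore contains a character of $1+\pi^{k-j}M_m(\fo_k)$ given by an
upper triangular matrix $y$ with diagonal $\theta$. On the off-diagonal
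coordinates, $\ad y$ has the minor
$\prod_{i\ne i'}(\theta_i-\theta_{i'})$. Hence the centralizer of $y$ in
$M_m(\fo_j)$ has $O(q^{jm})$ elements, and the conjugacy class of $y$
has at least a constant times $q^{jm(m-1)}$ elements. By Clifford
theory, this bounds the dimension of the constituent from below. Since
$\dim J=O(q^{k\binom m2})$, the length of $J$ is bounded.
\end{proof}

\begin{thm}\label{large}
Let $m=\lfloor n/2\rfloor\ge3$. Then
$\mu_\ell\ge C^{-1}q^{\lfloor\ell/2\rfloor\binom{m-1}2}$, where $C$ does
not depend on $\ell$.
\end{thm}

\begin{proof}
The inflation of $\cF_{\ell-1}$ is contained in $\cF_\ell$, so we may
assume that $\ell=2k$. Write matrices in blocks of sizes $(m,n-2m,m)$,
and let $P\subset G_\ell$ be the group of block upper triangular
matrices. Let $A=1+\pi^kM_n(\fo_\ell)$. Define a character of $A$ by
\[
\omega(1+\pi^kz)=\psi_k(\tr z_{31}).
\]
It corresponds to the matrix whose only non-zero block is the identity
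in position $(1,3)$. Its stabilizer $S$ consists of the matrices $g$
such that, modulo $\pi^k$, $g$ is block upper triangular and
$g_{11}=g_{33}$.

Thus $S=(S\cap P)A$. As $\omega$ is trivial on $A\cap P$, it extends to
a character $\tilde\omega$ of $S$ that is trivial on $S\cap P$. Inflate
the representation $\tau$ of Lemma~\ref{torus} along the surjection
$S\to\GL_m(\fo_k)$ given by $g\mapsto g_{11}$. By Clifford theory,
\[
\rho=\Ind_S^{G_\ell}(\tilde\omega\otimes\tau)
\]
is irreducible.

Let $B'\subset P$ consist of the matrices whose first two diagonal
blocks are upper triangular and whose third is lower triangular. It is
conjugate to $B_\ell$. On $S\cap B'$ the character $\tilde\omega$ is
trivial, and $g_{11}$ is diagonal modulo $\pi^k$. By Frobenius
reciprocity and Mackey's formula, the multiplicity of $\rho$ in
$\cF_\ell$ is
\[
\dim\rho^{B'}\ge\dim(\tilde\omega\otimes\tau)^{S\cap B'}\ge\dim\tau^D.
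\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bound was proved in the previous section. The middle
inequality holds because $\dim\cH_\ell$ is the sum of the squares of the
multiplicities. The lower bound is trivial for $n\le5$. For $n\ge6$ it
follows from Theorem~\ref{large}, since
\[
\binom{\lfloor n/2\rfloor-1}2\ge\frac{(n-3)(n-5)}8>\frac{n^2}8-n.
\qedhere
\]
\end{proof}

\subsection{Representations of the $p$-adic group}
Let $\fo$ have characteristic zero and field of fractions $K$. Put
$G=\GL_n(\fo)$, and let $G^\ell$ be the kernel of $G\to G_\ell$. We use
the following form of the local character expansion, due to Howe
\cite{Ho}; see Henniart and Vign\'eras \cite{HV} for this formulation.
For every irreducible smooth complex representation $\Pi$ of $\GL_n(K)$
there are an integer $j\ge1$ and integers $c_\lambda$, indexed by the
partitions of $n$, such that
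\[
\Pi=\sum_\lambda c_\lambda\Ind_{P_\lambda(K)}^{\GL_n(K)}\mathbf 1
\]
as virtual admissible representations of $G^j$. Here $P_\lambda$ is the
standard parabolic subgroup of type $\lambda$.

\begin{cor}\label{padic}
For every such $\Pi$ there is a constant $C$ such that for all
$\ell\ge1$
\[
\dim\End_G\bigl(\Pi^{G^\ell}\bigr)\le
C\,q^{\ell\left(\frac{n^2}8+n\right)}.
\]
In particular, an irreducible representation of $\GL_n(\fo_\ell)$ occurs
in $\Pi|_G$ at most $C^{1/2}q^{\ell(n^2/16+n/2)}$ times. The
coefficients $1/8$ and $1/16$ cannot be decreased.
\end{cor}

\begin{proof}
Let $\ell\ge j$ and put $b=\sum|c_\lambda|$. The $G^\ell$-fixed vectors
of each of the induced representations form a subrepresentation of
$\cF_\ell$. Hence the multiplicity of any irreducible representation of
$G^j$ in $\Pi^{G^\ell}$ is at most $b$ times its multiplicity in
$\cF_\ell$. Therefore
\[
\dim\End_G\bigl(\Pi^{G^\ell}\bigr)\le b^2\dim\End_{G^j}(\cF_\ell)
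\le b^2\,[G:G^j]\dim\cH_\ell,
\]
and Theorem~\ref{main} applies. If $\Pi$ is an irreducible unramified
principal series, then $\Pi^{G^\ell}\cong\cF_\ell$, so the last
assertion follows from the lower bound in the same theorem.
\end{proof}

\end{document}
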